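\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm,enumerate}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\SP}{\mathbb{SP}}
\newcommand{\up}[1]{\textup{#1}}
\newcommand{\bigand}{\operatornamewithlimits{\hbox{\Large$\&$}}}

\begin{document}

\title{The exact exponent of low growth equational complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 08B05; Secondary 08C15, 20M07, 20D15}
\keywords{quasivariety, group, Clifford semigroup, equational complexity, growth}

\begin{abstract}
Jackson showed that the equational complexity of a finite naturally semilattice-ordered Clifford semigroup is either bounded or lies between $\Omega(\log^{1/4}n)$ and $O(\log^3 n)$. We show that in the unbounded case it is always $(\log n)^{2+o(1)}$. More precisely, it lies in both $O(\log^2n/\log\log n)$ and $\Omega(\log^2n/(\log\log n)^4)$. The same bounds hold for the quasi-equational complexity of every finite group with a nonabelian Sylow subgroup, and for the equational complexity of the additive idempotent semiring obtained as its flat extension.
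\end{abstract}

\maketitle

\section{Introduction}
All algebras in this article have finite signature. For an algebra ${\bf A}$ we write $\V({\bf A})$ for the variety it generates, and $\SP({\bf A})$ for the class of algebras embeddable in a direct power of ${\bf A}$. When ${\bf A}$ is finite, the latter is the quasivariety generated by ${\bf A}$. Background can be found in Burris and Sankappanavar~\cite{bursan}.

An algebra outside $\V({\bf A})$ fails some equation of ${\bf A}$, and one may ask how long this equation has to be. The \emph{equational complexity} $\beta_{\bf A}(n)$ is the least $\ell$ such that each algebra outside $\V({\bf A})$ with fewer than $n$ elements fails an equation of ${\bf A}$ of length at most $\ell$. Using quasi-equations and $\SP({\bf A})$ instead gives the \emph{quasi-equational complexity} $\overline{\beta}_{\bf A}(n)$.

The first examples of unbounded equational complexity amongst finite algebras grew at least as fast as a power of $n$; see Kun and V\'ertesi~\cite{kunver}, McNulty, Sz\'ekely and Willard~\cite{MSzW} and Jackson and McNulty~\cite{jacmcn}. Much slower growth was found by Jackson~\cite{jac:low}. His starting point was the theorem of Ol'shanski\u{\i}~\cite{ols} that the quasi-equations of a finite group ${\bf G}$ are finitely based exactly when its Sylow subgroups are all abelian. Jackson proved that in all other cases $\overline{\beta}_{\bf G}$ is unbounded and in $O(\log^3n)$. He deduced that a finite naturally semilattice-ordered Clifford semigroup has equational complexity that is either bounded, or in both $\Omega(\log^{1/4}n)$ and $O(\log^3n)$ \cite[Theorems~1, 8 and~15]{jac:low}. We know of no later improvement to either bound.

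In the present article we determine the exponent. In every one of the unbounded cases, the complexity function $\beta$ satisfies
\begin{equation}\label{eq:main}
c_1\frac{\log^2n}{(\log\log n)^4}\ \leq\ \beta(n)\ \leq\ c_2\frac{\log^2n}{\log\log n}
\end{equation}
for all large $n$, with positive constants $c_1,c_2$ depending on the algebra. This is Theorem~\ref{thm:group} for groups and Theorem~\ref{thm:clifford} for Clifford semigroups. We do not determine the correct power of $\log\log n$.

The upper bound in~\cite{jac:low} comes from writing a presentation of a group ${\bf H}$ as the premise of a quasi-equation. For presentations the exponent $3$ cannot in general be lowered, because there are too many groups of nilpotency class two; see Higman~\cite{hig} and Babai, Goodman, Kantor, Luks and P\'alfy~\cite{bgklp}. We use only $O(\log|H|)$ relations of ${\bf H}$, chosen at random, together with some abbreviations. These need not present ${\bf H}$, but they suffice to control the maps into ${\bf G}$. The tools are known ones: the short products of Erd\H{o}s and R\'enyi~\cite{erdren} and Babai and Erd\H{o}s~\cite{baberd}, the homomorphism test of Blum, Luby and Rubinfeld~\cite{BLR} in the nonabelian form of Ben-Or, Coppersmith, Luby and Rubinfeld~\cite{BCLR}, and the tabulation method of Arlazarov, Dinic, Kronrod and Farad\v{z}ev~\cite{ADKF}.

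Most of the work is in the lower bound. As in~\cite{ols}, the witnesses are groups of class two. We choose their commutator relations at random, an idea that Ol'shanski\u{\i} used for a different purpose in~\cite{ols78}. We show that any one short quasi-equation of ${\bf G}$ is so unlikely to fail on such a group that we can sum over all short quasi-equations, in the manner of Shannon's counting argument for circuits~\cite{sha}. The required estimate is a statement of linear algebra, proved in Section~\ref{sec:matrices} and applied in Section~\ref{sec:lower}.

\section{Conventions on length and signature}
A \emph{quasi-equation} is a formula
\[
\bigg(\bigand_{1\leq i\leq N}{\bf u}_i\approx{\bf v}_i\bigg)\rightarrow{\bf u}_0\approx{\bf v}_0,
\]
read with all variables universally quantified; equations are the case $N=0$. We measure \emph{length} as in \cite{MSzW,jac:low}. The terms are written one after another in prefix notation, with those of the conclusion last, and each occurrence of a variable or operation symbol counts as one. The resulting string determines the quasi-equation. A quasi-equation \emph{of} ${\bf A}$ is one that holds in ${\bf A}$.

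A \emph{group signature} is a subset of $\{\cdot,{}^{-1},1\}$ containing $\cdot$. For finite groups ${\bf G}$ and ${\bf H}$ in any group signature, we have ${\bf H}\notin\SP({\bf G})$ if and only if some $h\neq1$ in $H$ is sent to $1$ by every homomorphism from ${\bf H}$ to ${\bf G}$. Logarithms are to base $2$ unless otherwise shown.

\section{Short quasi-equations for finite groups}\label{sec:upper}
This section and the next two prove the following theorem.

\begin{thm}\label{thm:group}
Let ${\bf G}$ be a finite group, in any group signature. If every Sylow subgroup of ${\bf G}$ is abelian, then $\overline{\beta}_{\bf G}$ is bounded. Otherwise $\overline{\beta}_{\bf G}$ satisfies~\eqref{eq:main}, and in particular $\overline{\beta}_{\bf G}(n)=(\log n)^{2+o(1)}$.
\end{thm}

The bounded case is known \cite{ols}, \cite[Theorem~1]{jac:low}. We begin with the upper bound, and include proofs of the two known lemmas that it needs.

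\begin{lem}[\cite{erdren,baberd}]\label{lem:cube}
Let ${\bf H}$ be a group of order $n\geq2$ and let $k=\lceil2\log n\rceil$. There are $g_1,\dots,g_k\in H$ such that every element of $H$ has the form $g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}$ with all $\varepsilon_j\in\{0,1\}$.
\end{lem}
\begin{proof}
If $X\subseteq H$ omits a proportion $\delta$ of $H$, then the proportion omitted by $X\cup Xg$ has average $\delta^2$ over $g\in H$. Start from $X=\{1\}$ and make $k$ successive best choices of $g$. The proportion finally omitted is at most $(1-1/n)^{n^2}<1/n$, and so is zero.
\end{proof}

\begin{lem}[\cite{BLR,BCLR}]\label{lem:test}
Let ${\bf H}$ and ${\bf G}$ be finite groups, $f\colon H\to G$ a function, $h\in H$ and $\gamma\in G$. Suppose that more than $5/6$ of the pairs $(a,b)\in H^2$ satisfy both $f(a)f(b)=f(ab)$ and $\gamma f(a)=f(ha)$. Then some homomorphism from ${\bf H}$ to ${\bf G}$ sends $h$ to $\gamma$.
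\end{lem}
\begin{proof}
Let $\delta<1/6$ be the proportion of failing pairs, and put $D_g(a)=f(ga)f(a)^{-1}$ for $g\in H$. If the first condition holds at both $(a,b)$ and $(ga,b)$, then $D_g(ab)=D_g(a)$. For a uniformly random pair this has probability at least $1-2\delta$. As $a$ and $ab$ are independent and uniform, $D_g$ takes some value $\psi(g)$ on a proportion at least $1-2\delta$ of $H$.

We always have $D_{gg'}(a)=D_g(g'a)D_{g'}(a)$. Since $6\delta<1$, for some $a$ this reads $\psi(gg')=\psi(g)\psi(g')$. Finally, $D_h$ takes the value $\gamma$ on a proportion at least $1-\delta$ of $H$, so $\psi(h)=\gamma$.
\end{proof}

\begin{lem}\label{lem:shortqe}
Let ${\bf G}$ be a nontrivial finite group and let ${\bf H}\notin\SP({\bf G})$ be a group of order $n$. There is a quasi-equation of ${\bf G}$ in the signature $\{\cdot\}$ that fails on ${\bf H}$, has all of its variables in its premise, and has length
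\[
O\big(\log|G|\cdot k^2/\log k\big),\qquad\text{where }k=\lceil2\log n\rceil.
\]
The implied constant is absolute.
\end{lem}
\begin{proof}
Fix $h\neq1$ in the kernel of every homomorphism from ${\bf H}$ to ${\bf G}$, and take $g_1,\dots,g_k$ from Lemma~\ref{lem:cube}. Put $\ell=\lceil\log k\rceil$ and divide $\{1,\dots,k\}$ into $\lceil k/\ell\rceil$ intervals of size at most $\ell$. Introduce a variable $x_J$ for each subset $J$ of one of these intervals, and one further variable $z$. Let $\Gamma$ consist of $x_\varnothing x_\varnothing\approx x_\varnothing$ and the equations
\[
x_J\approx x_{J\setminus\{j\}}\,x_{\{j\}}\qquad(J\neq\varnothing,\ j=\max J).
\]
As $2^\ell\leq2k$, the total length of $\Gamma$ is $O(k^2/\ell)$. In a group, a solution of $\Gamma$ is determined by the values of the $k$ variables $x_{\{j\}}$, and these values are arbitrary.

Let $\theta$ be the solution in ${\bf H}$ with $x_{\{j\}}\mapsto g_j$, extended by $z\mapsto h$. For each $a\in H$ choose a word ${\bf w}_a$ with value $a$ under $\theta$, using one variable $x_J$ from each interval. The \emph{test} belonging to $(a,b)\in H^2$ is the pair of equations
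\[
{\bf w}_a{\bf w}_b\approx{\bf w}_{ab},\qquad z\,{\bf w}_a\approx{\bf w}_{ha}.
\]
It has length $O(k/\ell)$ and holds under $\theta$.

Consider an assignment into ${\bf G}$ that solves $\Gamma$ and gives $z$ a value $\gamma\neq1$. There are fewer than $|G|^{k+1}$ such assignments. Apply Lemma~\ref{lem:test}, with $f(a)$ the value of ${\bf w}_a$. By the choice of $h$, the assignment passes at most $5/6$ of the tests. Now choose $\lceil4(k+1)\log|G|\rceil$ tests independently at random. As $(5/6)^4<1/2$, the expected number of these assignments that pass all the chosen tests is less than~$1$. So for some choice there is none.

Take $\Gamma$ and these tests as premise, and $zz\approx z$ as conclusion. This quasi-equation holds in ${\bf G}$, fails in ${\bf H}$ under $\theta$, and has the stated length.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:group}]
Let $e$ be the exponent of ${\bf G}$. Then ${\bf G}$ satisfies associativity and $x^ey\approx y\approx yx^e$, as well as $x^{-1}\approx x^{2e-1}$ and $1\approx x^e$ when these operations are present. An algebra outside $\SP({\bf G})$ either fails one of these finitely many laws, or is a group, to which Lemma~\ref{lem:shortqe} applies.
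\end{proof}

\section{Random matrices of linear forms}\label{sec:matrices}
Fix a prime $p$ and a positive integer $r$, and let $\F$ be the field of order $p$. Throughout this section and the next, $d$ is a multiple of $4$ that is sufficiently large in terms of $p$ and $r$, and
\[
m=rd,\qquad s=\lceil8\log d\rceil,\qquad\lambda=128rs,\qquad k=s\lambda,\qquad b=5k.
\]
Thus $b=\Theta(\log^2d)$. Put $Y=\F^b$.

Let $M$ be a $d\times m$ matrix whose entries are independent, uniformly random linear forms on $Y$, and write $M(y)$ for its value at $y\in Y$. For $\theta\in\F^m$, the map $M\theta\colon y\mapsto M(y)\theta$ belongs to $\Hom(Y,\F^d)$. Let
\[
R_M=\{M\theta\mid\theta\in\F^m\}.
\]
We write $M_0,M_1$ for the top and bottom halves of $M$, and likewise $w_0,w_1$ for the halves of any $w\in\Hom(Y,\F^d)$. The \emph{rank} on a set $Z$ of a function $\rho$ with values in $\F^m$ is the dimension of the span of $\rho(Z)$. If $\mathscr{C}$ is a vector space of functions $Y\to\F$, then $\mathscr{C}^m$ denotes the space of functions $Y\to\F^m$ with all coordinates in $\mathscr{C}$.

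\begin{defn}\label{def:solve}
The space $\mathscr{C}$ \emph{solves} $M$ if there are $w\in\Hom(Y,\F^d)\setminus R_M$ and $\rho\in\mathscr{C}^m$ such that $M(y)\rho(y)=w(y)$ for all $y\in Y$.
\end{defn}

We need to discard a small set of matrices. Put $\kappa=4(r+11)$.

\begin{defn}
The matrix $M$ is \emph{regular} if the following conditions on $M_0$ hold.
\begin{enumerate}[(R1)]
\item For each nonzero $\theta\in\F^m$ we have $\dim\ker(M_0\theta)\leq2r$.
\item Let $K\leq\F^m$ have dimension $e$, where $b/20\leq e\leq d/8$, and let $w_0\in\Hom(Y,\F^{d/2})$. There do not exist $\kappa e$ pairs $(v_i,y_i)\in K\times Y$ such that the tensors $v_i\otimes y_i$ are linearly independent and $M_0(y_i)v_i=w_0(y_i)$ for all $i$.
\end{enumerate}
\end{defn}

The aim of the section is the following estimate.

\begin{pro}\label{pro:matrix}
The matrix $M$ is regular with probability tending to $1$ as $d\to\infty$. For each fixed space $\mathscr{C}$ of dimension at most $d^2$, the probability that $M$ is regular and $\mathscr{C}$ solves $M$ is at most $p^{-d^2b/4000}$.
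\end{pro}

The idea is to reveal the rows of $M$ one at a time, keeping track of the space of functions that satisfy the rows seen so far. Regularity ensures that these functions have large rank (Lemma~\ref{lem:rank}). This in turn makes it very unlikely that a new row leaves the space nearly unchanged (Lemma~\ref{lem:rows}).

\begin{lem}\label{lem:regular}
The probability that $M$ is not regular tends to $0$.
\end{lem}
\begin{proof}
Each row of $M$ is a uniformly random linear functional on $\F^m\otimes Y$. So $M_0$ takes prescribed values on $j$ independent tensors with probability $p^{-jd/2}$. Summing over $\theta$ and over $2r+1$ independent vectors of $Y$, we see that (R1) fails with probability at most
\[
p^{m+(2r+1)b-(2r+1)d/2}=p^{(2r+1)b-d/2}.
\]
For (R2), fix $e$. There are at most $p^{em}$ choices of $K$, at most $p^{bd/2}\leq p^{10ed}$ choices of $w_0$, and at most $p^{\kappa e(e+b)}\leq p^{\kappa ed/4}$ choices of the pairs. So (R2) fails for this $e$ with probability at most $p^{ed(r+10+\kappa/4-\kappa/2)}=p^{-ed}$. Now sum over $e$.
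\end{proof}

Say that the pair $(M_0,w_0)$ is \emph{reduced} if $\dim\ker(M_0\theta-\gamma w_0)\leq2b/3$ for all nonzero $\theta\in\F^m$ and all $\gamma\in\F$.

\begin{lem}\label{lem:rank}
Let $M$ be regular and $(M_0,w_0)$ reduced. Let $Z\subseteq Y$ have at least $p^{3b/4}$ elements, let $\gamma\in\F$, and let $\rho\colon Z\to\F^m\setminus\{0\}$ satisfy $M_0(y)\rho(y)=\gamma w_0(y)$ for all $y\in Z$. Then $\rho$ has rank greater than $d/8$ on $Z$.
\end{lem}
\begin{proof}
Suppose not, and put $\eta=(2p)^{-2\kappa}$. If $Z$ has a subset of size at least $\eta|Z|$ on which the rank of $\rho$ is less than half of its rank on $Z$, then replace $Z$ by this subset, and repeat. The rank stays positive, so there are at most $\log d$ replacements. As $\log d=o(b)$, the final set $Z$ satisfies
\[
|Z|\geq p^{3b/4}\eta^{\log d}\geq p^{2b/3+b/20}.
\]
Let $e\leq d/8$ be the rank of $\rho$ on this set. Because $(M_0,w_0)$ is reduced, $\rho$ takes each value at most $p^{2b/3}$ times. Hence $e\geq b/20$.

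Every sufficiently large set $Z'\subseteq Y$ admits a linear form that is zero on at least $|Z'|/2p$ of its points and nonzero on at least $|Z'|/2p$ of them. Indeed, the values of a random form at two nonproportional points are independent, so its number of zeros in $Z'$ has mean $|Z'|/p+O(1)$ and variance at most $p|Z'|$. Applying this repeatedly, we obtain forms $\ell_1,\dots,\ell_{2\kappa}$ such that each of the sets
\[
Z_j=\{y\in Z\mid\ell_1(y)=\dots=\ell_{j-1}(y)=0,\ \ell_j(y)\neq0\}
\]
has size at least $\eta|Z|$. By the choice of $Z$, each $Z_j$ contains at least $e/2$ points at which the values of $\rho$ are linearly independent.

The tensors $\rho(y)\otimes y$, over all these points, are linearly independent. To see this, take a linear relation between them and let $j$ be least such that a point of $Z_j$ has a nonzero coefficient. Applying $\mathrm{id}\otimes\ell_j$ removes the points of the later sets and leaves a nontrivial relation between the chosen values of $\rho$ on $Z_j$, which is impossible. We have thus found at least $\kappa e$ independent tensors, contradicting (R2) for the map $\gamma w_0$.
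\end{proof}

\begin{lem}\label{lem:rows}
Let $X$ be a finite set partitioned into cells $X_u$, for $u\in\F^k$. Let $S$ be a space of functions $X\to\F^m$, of dimension at most $d^4$, such that on each cell each member of $S$ has rank either $0$ or greater than $d/8$. For $1\leq a\leq d/4$ fix a function $g_a\colon X\to\F^m$, and let $\mu_{a,1},\dots,\mu_{a,k}\in\F^m$ be uniformly random, all choices being independent. Consider the conditions
\begin{equation}\tag{$E_a$}
\Big(g_a(x)+\sum_{j=1}^ku_j\mu_{a,j}\Big)\cdot\rho(x)=0\qquad\text{for all $u\in\F^k$ and $x\in X_u$}.
\end{equation}
The probability that some $\rho\in S$ has positive rank on every cell and satisfies all the conditions $(E_a)$ is at most $p^{-d^2k/600}$.
\end{lem}
\begin{proof}
Let $S_a$ be the subspace of $S$ defined by $(E_1),\dots,(E_a)$, with $S_0=S$. For $0\leq i\leq s$, a \emph{cube of level $i$} is the union of the cells $X_u$ in which the coordinates $u_j$ with $j>i\lambda$ have prescribed values. Define
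\[
\sigma_i(a)=\min\{\dim(S_a|_Q)\mid Q\text{ is a cube of level }i\},
\]
where $S_a|_Q$ is the space of restrictions to $Q$. This is nondecreasing in $i$ and nonincreasing in $a$.

For $1\leq a\leq d/4$ and $1\leq i\leq s$, call $(a,i)$ \emph{slow} if $0<\sigma_i(a-1)\leq2\sigma_{i-1}(a-1)$. For a slow pair choose, by a fixed rule, a cube $Q$ of level $i$ attaining $\sigma:=\sigma_i(a-1)$, and put $U=S_{a-1}|_Q$. All of this depends only on the vectors $\mu_{a',j}$ with $a'<a$. For $\nu\in\F^m$, let $U_\nu$ be the space of those $\rho\in U$ satisfying
\begin{equation}\label{eq:nu}
\Big(g_a(x)+\nu+\sum_{j\leq i\lambda}u_j\mu_{a,j}\Big)\cdot\rho(x)=0\qquad\text{whenever }x\in X_u\subseteq Q.
\end{equation}
Call the slow pair \emph{exceptional} if $\dim U_\nu>(1-\lambda/16m)\sigma$ for some $\nu$. The sum $\sum_{j>i\lambda}u_j\mu_{a,j}$ is constant on $Q$, so $S_a|_Q$ lies in one of the spaces $U_\nu$. Since $\lambda/16m=8s/d$, a slow pair that is not exceptional satisfies
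\begin{equation}\label{eq:drop}
\sigma_i(a)\leq(1-8s/d)\,\sigma_i(a-1).
\end{equation}
Reveal the vectors $\mu_{a,j}$ in lexicographic order of $(a,j)$. Whether $(a,i)$ is exceptional is known once $\mu_{a,i\lambda}$ has been revealed.

\medskip\noindent\emph{Claim. Conditional on all vectors preceding $\mu_{a,(i-1)\lambda+1}$, the pair $(a,i)$ is exceptional with probability at most $p^{-d\lambda/32}$.}\medskip

We may assume that the pair is slow. Fix $\nu$. For $(i-1)\lambda<j\leq i\lambda$, let $Q_j$ be the part of $Q$ on which $u_j=1$ and $u_{j+1}=\dots=u_{i\lambda}=0$. It contains a cube of level $i-1$, so $\dim(U|_{Q_j})\geq\sigma/2$. On $Q_j$, the condition~\eqref{eq:nu} involves no vector later than $\mu_{a,j}$, and $\mu_{a,j}$ has coefficient $1$. Put $U^{(i-1)\lambda}=U$, and let $U^j$ consist of the members of $U^{j-1}$ satisfying~\eqref{eq:nu} on $Q_j$. Call step $j$ \emph{weak} if
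\[
\dim U^{j-1}>3\sigma/4\qquad\text{and}\qquad\dim U^{j-1}-\dim U^j<\sigma/8m.
\]

Given the earlier vectors, at most $p^{m-d/8}$ values of $\mu_{a,j}$ make step $j$ weak. For suppose there are more. Their differences then span a subspace $E\leq\F^m$ of dimension greater than $m-d/8$, and we can select at most $m+1$ of the values whose differences already span $E$. The corresponding spaces $U^j$ intersect in a space of dimension greater than
\[
3\sigma/4-(m+1)\sigma/8m\geq\sigma/2.
\]
The members of $U$ vanishing on $Q_j$ form a space of dimension at most $\sigma/2$, so some $\rho$ in the intersection does not vanish on $Q_j$. Subtracting the instances of~\eqref{eq:nu} for the selected values shows that $\rho(Q_j)\subseteq E^\perp$. But $\dim E^\perp<d/8$, contrary to the hypothesis on $S$.

Thus each step is weak with conditional probability at most $p^{-d/8}$. Suppose that $\dim U_\nu>(1-\lambda/16m)\sigma$. Every $U^j$ contains $U_\nu$, and so has dimension greater than $3\sigma/4$. Each step that is not weak therefore lowers the dimension by at least $\sigma/8m$, and there can be at most $\lambda/2$ such steps. So at least $\lambda/2$ steps are weak, which has probability at most $2^\lambda p^{-d\lambda/16}$. Summing over $\nu$ and using $m\leq d\lambda/128$, we obtain the bound $p^m2^\lambda p^{-d\lambda/16}\leq p^{-d\lambda/32}$. This proves the claim.

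\medskip
Now suppose that a function $\rho$ as in the statement exists. Then $1\leq\sigma_i(a)\leq d^4$ for all $a$ and $i$. For each $a$, at most $\log(d^4)\leq s/2$ values of $i$ give a pair that is not slow. So at least $sd/8$ of the $sd/4$ pairs are slow. For each $i$, the inequality~\eqref{eq:drop} can hold for at most $(d/8s)\ln(d^4)\leq d/16$ values of $a$. So at least $sd/16$ pairs are exceptional. By the claim, the probability of this is at most
\[
2^{sd/4}\big(p^{-d\lambda/32}\big)^{sd/16}=2^{sd/4}p^{-d^2k/512}\leq p^{-d^2k/600}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:matrix}]
The first statement is Lemma~\ref{lem:regular}. For the second, enlarge $\mathscr{C}$ to contain the constant functions, so that $\dim\mathscr{C}\leq d^2+1$.

Suppose that $M$ is regular and that $w,\rho$ are as in Definition~\ref{def:solve}. We first arrange for $(M_0,w_0)$ to be reduced. If $\dim\ker(M_0\theta-w_0)\leq2b/3$ for all $\theta$, then it is already reduced, the case $\gamma=0$ being given by (R1). Otherwise choose $\theta_0$ violating this inequality, and replace $w,\rho$ by $w-M\theta_0,\ \rho-\theta_0$. Now $\ker w_0$ has codimension less than $b/3$. For $\theta\neq0$, the intersection of $\ker w_0$ with $\ker(M_0\theta-\gamma w_0)$ lies in $\ker(M_0\theta)$. Hence $\dim\ker(M_0\theta-\gamma w_0)\leq b/3+2r\leq2b/3$, as required. In both cases $w\neq0$, because $w\notin R_M$.

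There are at most $p^{db}$ choices of $w$, and $p^{db}p^{-d^2k/600}\leq p^{-d^2b/4000}$. So we may fix $w\neq0$ and a matrix $M_0$ satisfying (R1) and (R2) with $(M_0,w_0)$ reduced, and it is enough to prove the following: over the random choice of $M_1$, the probability that some $\rho\in\mathscr{C}^m$ satisfies $M(y)\rho(y)=w(y)$ for all $y$ is at most $p^{-d^2k/600}$.

Choose linear coordinates $y_1,\dots,y_b$ on $Y$ so that $y_b$ is one of the nonzero components of $w$. For $u\in\F^k$, start with the set
\[
X_u=\{y\in Y\mid(y_1,\dots,y_k)=u,\ y_b=1\},
\]
which has $p^{4k-1}$ elements. As long as some $f\in\mathscr{C}$ has a nonempty support in $X_u$ of size less than $p^{3b/4}$, delete that support from $X_u$. Each deletion lowers $\dim(\mathscr{C}|_{X_u})$, so at most $(d^2+1)p^{15k/4}<p^{4k-1}$ points are deleted. Thus the final set $X_u$ is nonempty, and each $f\in\mathscr{C}$ either vanishes on it or is nonzero at $p^{3b/4}$ or more of its points. Let $X$ be the union of these sets.

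Let $S$ consist of the restrictions to $X$ of those $\rho\in\mathscr{C}^m$ for which the function $y\mapsto M_0(y)\rho(y)$ is a scalar multiple of $w_0$. This is a vector space of dimension at most $m(d^2+1)\leq d^4$. If a member of $S$ does not vanish on $X_u$, then Lemma~\ref{lem:rank}, applied to its support in $X_u$, shows that it has rank greater than $d/8$ there. So $S$ satisfies the hypothesis of Lemma~\ref{lem:rows}.

The image of $w_1$ has dimension at most $b\leq d/4$, so we can fix a $(d/4)\times(d/2)$ matrix $P$ over $\F$ of full rank with $Pw_1=0$. The entries of $PM_1$ are again independent uniform linear forms. Write row $a$ of $PM_1(y)$ as $g_a(y)+\sum_{j\leq k}y_j\mu_{a,j}$, where $g_a$ involves only $y_{k+1},\dots,y_b$, and condition on all the $g_a$. If $\rho\in\mathscr{C}^m$ satisfies $M(y)\rho(y)=w(y)$ for all $y$, then its restriction to $X$ lies in $S$ and satisfies every $(E_a)$. It is also nowhere zero on $X$, because $w$ is nowhere zero on $X$. Lemma~\ref{lem:rows} now gives the required bound.
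\end{proof}

\section{Finite groups that need long quasi-equations}\label{sec:lower}
Let ${\bf G}$ be a finite group with a nonabelian Sylow $p$-subgroup ${\bf P}$. We use the notation of Section~\ref{sec:matrices}, with
\[
r_0=\lfloor\log_p|G|\rfloor,\qquad r=2r_0+1.
\]
We work in the signature $\{\cdot,{}^{-1},1\}$. This covers the other group signatures, since they have fewer quasi-equations and the same homomorphisms between groups.

Choose a noncentral element $g$ of the second centre of ${\bf P}$, and $h\in P$ not commuting with $g$. Then $hg=ghc$ for some central $c\neq1$ of ${\bf P}$. After replacing $g$ by a power, we may assume that $c$ has order $p$. Let $q$ be the larger of the orders of $g$ and $h$, so that the cyclic group $\Z_q$ embeds in ${\bf G}$. A bar will denote reduction from $\Z_q$ to $\F$.

Let ${\bf T}$ be the group on $\Z_q\times\Z_q\times\F$ with multiplication
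\[
(\xi,\tau,\zeta)(\xi',\tau',\zeta')=(\xi+\xi',\ \tau+\tau',\ \zeta+\zeta'+\overline{\xi'}\,\overline{\tau}).
\]
The map $(\xi,\tau,\zeta)\mapsto g^\xi h^\tau c^\zeta$ is a homomorphism into ${\bf G}$. Together with the two projections onto $\Z_q$, it separates the points of ${\bf T}$. So $\Z_q$ and ${\bf T}$ satisfy all quasi-equations of ${\bf G}$.

For $x\in\Z_q^d$ and $t\in\Z_q^b$, let $x\otimes t\in\Hom(Y,\F^d)$ be the map $y\mapsto(\overline{t}\cdot y)\overline{x}$. Let ${\bf K}$ be the group on $\Z_q^d\times\Z_q^b\times\Hom(Y,\F^d)$ with multiplication
\[
(x,t,z)(x',t',z')=(x+x',\ t+t',\ z+z'+x'\otimes t).
\]
We identify $\Hom(Y,\F^d)$ with the central subgroup of elements $(0,0,z)$, and define
\[
{\bf H}_M={\bf K}/R_M.
\]
Fix a lift $\hat y\in\Z_q^b$ of each $y\in Y$. For $1\leq i\leq d$ and $y\in Y$, the map
\[
\pi_{i,y}\colon(x,t,z)\mapsto\big(x_i,\ t\cdot\hat y,\ z(y)_i\big)
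\]
is a homomorphism from ${\bf K}$ to ${\bf T}$.

\begin{lem}\label{lem:nonmember}
With probability at least $1-p^{-d}$ we have ${\bf H}_M\notin\SP({\bf G})$.
\end{lem}
\begin{proof}
A linear functional $\omega$ on $\Hom(Y,\F^d)$ corresponds to the bilinear form $(\overline{x},\overline{t})\mapsto\omega(x\otimes t)$ on $\F^d\times\F^b$. At most $p^{r_0(d+b)}\leq p^{2r_0d}$ of these forms have rank at most $r_0$. The $m$ columns of $M$ are independent and uniform, so a given $\omega\neq0$ vanishes on $R_M$ with probability $p^{-m}$. Hence, with probability at least $1-p^{-d}$, every nonzero $\omega$ vanishing on $R_M$ has rank greater than $r_0$. Assume this.

Let $\psi\colon{\bf K}\to{\bf G}$ be a homomorphism whose kernel contains $R_M$, and suppose that the kernel does not contain $\Hom(Y,\F^d)$. Choose $\omega\neq0$ vanishing on $\ker\psi\cap\Hom(Y,\F^d)$. The elements $x$ with $(x,0,0)\in\ker\psi$ form a subgroup of index at most $|G|$ in $\Z_q^d$, so their reductions form a subspace of codimension at most $r_0$ in $\F^d$. For such an $x$ and any $t$, the commutator of $(x,0,0)$ and $(0,t,0)$, which is $\pm\,x\otimes t$, lies in $\ker\psi$. So $\omega$ has rank at most $r_0$, a contradiction.

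Thus every homomorphism from ${\bf H}_M$ to ${\bf G}$ is trivial on $\Hom(Y,\F^d)/R_M$. This subgroup is nontrivial, because $m<db$.
\end{proof}

The next lemma links quasi-equations to Section~\ref{sec:matrices}. The \emph{type} of an assignment of variables $v_1,\dots,v_L$ into ${\bf H}_M$ is the tuple $t=(t_1,\dots,t_L)\in(\Z_q^b)^L$ of the second coordinates of their values.

\begin{lem}\label{lem:reduction}
Let $\phi$ be a quasi-equation of ${\bf G}$ with variables amongst $v_1,\dots,v_L$ and with at most $L$ equations in its premise, and let $t\in(\Z_q^b)^L$. There is a space $\mathscr{C}(\phi,t)$ of functions $Y\to\F$, of dimension at most $L$, with the following property. For every $M$, if $\phi$ fails in ${\bf H}_M$ under an assignment of type $t$, then $\mathscr{C}(\phi,t)$ solves $M$.
\end{lem}
\begin{proof}
Write the premise as ${\bf u}_l\approx1$, for $1\leq l\leq N\leq L$, and the conclusion as ${\bf u}_0\approx1$. Let $A\leq\Z_q^L$ be the group of solutions of the premise in $\Z_q$. As $\phi$ holds in $\Z_q$, the members of $A$ satisfy the conclusion too. For $y\in Y$ put $\tau(y)=(t_1\cdot\hat y,\dots,t_L\cdot\hat y)$. If some $\tau(y)$ is not in $A$, then no assignment of type $t$ satisfies the premise, and we take $\mathscr{C}(\phi,t)=0$. So assume that $\tau(y)\in A$ for all $y$.

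By induction on length, the value of a group word in ${\bf T}$ under $v_j\mapsto(\xi_j,\tau_j,\zeta_j)$ has third coordinate
\[
\sum_j\alpha_j\zeta_j+\sum_{j,j'}\alpha_{jj'}\overline{\xi_j}\,\overline{\tau_{j'}},
\]
with coefficients depending only on the word. Fix $y$. For $(\xi,\zeta)\in A\times\F^L$ and $0\leq l\leq N$, it follows that the value of ${\bf u}_l$ under $v_j\mapsto(\xi_j,\tau(y)_j,\zeta_j)$ is
\[
\big(0,\ 0,\ f_{l,y}(\xi,\zeta)\big),
\]
where $f_{l,y}\colon A\times\F^L\to\F$ is additive. We may regard $f_{l,y}$ as a linear functional on the vector space $(A/pA)\times\F^L$. Since $\phi$ holds in ${\bf T}$, the functional $f_{0,y}$ vanishes on the common kernel of $f_{1,y},\dots,f_{N,y}$. So we can choose scalars $c_l(y)$ with
\begin{equation}\label{eq:combination}
f_{0,y}=\sum_{l=1}^Nc_l(y)f_{l,y}.
\end{equation}
Let $\mathscr{C}(\phi,t)$ be the span of the functions $c_1,\dots,c_N$. No reference to $M$ has been made.

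Now suppose that $\phi$ fails in ${\bf H}_M$ under an assignment of type $t$, and lift this to an assignment $v_j\mapsto(x_j,t_j,z_j)$ into ${\bf K}$. For $l\geq1$, the value of ${\bf u}_l$ lies in $R_M$, and so is $M\theta_l$ for some $\theta_l\in\F^m$. In particular, for each $i$ the tuple $\xi^i=((x_1)_i,\dots,(x_L)_i)$ lies in $A$. The first two coordinates of the value of ${\bf u}_0$ vanish, because $\phi$ holds in $\Z_q$. So this value is some $w\in\Hom(Y,\F^d)\setminus R_M$.

Put $\zeta^{i,y}=(z_1(y)_i,\dots,z_L(y)_i)$. Applying the homomorphism $\pi_{i,y}$ gives
\[
f_{0,y}(\xi^i,\zeta^{i,y})=w(y)_i,\qquad f_{l,y}(\xi^i,\zeta^{i,y})=\big(M(y)\theta_l\big)_i\quad(l\geq1).
\]
By~\eqref{eq:combination}, we have $w(y)=M(y)\rho(y)$ for all $y$, where $\rho(y)=\sum_lc_l(y)\theta_l$. As $\rho\in\mathscr{C}(\phi,t)^m$, the proof is complete.
\end{proof}

\begin{pro}\label{pro:witness}
There is $c>0$ such that for every sufficiently large $n$, some group ${\bf H}\notin\SP({\bf G})$ with $|H|<n-1$ satisfies all quasi-equations of ${\bf G}$ of length at most $c\log^2n/(\log\log n)^4$.
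\end{pro}
\begin{proof}
Choose $0<\varepsilon<1$ with $(pq)^\varepsilon\leq p^{1/8000}$, and put $L=\lfloor\varepsilon d^2\rfloor$. A quasi-equation of length at most $L$ may be written in the variables $v_1,\dots,v_L$, and is then a string of length at most $L$ over $L+3$ symbols. There are at most $(L+4)^L\leq p^{bL}$ such strings, and there are $q^{bL}$ types. So at most
\[
(pq)^{bL}\leq p^{d^2b/8000}
\]
spaces $\mathscr{C}(\phi,t)$ arise, each of dimension at most $d^2$. By Lemma~\ref{lem:reduction} and Proposition~\ref{pro:matrix}, the probability that $M$ is regular and ${\bf H}_M$ fails some quasi-equation of ${\bf G}$ of length at most $L$ is at most $p^{-d^2b/8000}$.

Regularity and the conclusion of Lemma~\ref{lem:nonmember} both have probability tending to~$1$. So for every large $d$ divisible by $4$, there is $M$ such that ${\bf H}_M\notin\SP({\bf G})$ and ${\bf H}_M$ satisfies all quasi-equations of ${\bf G}$ of length at most $L$. Also $|H_M|\leq q^{d+b}p^{db}$, so $\log|H_M|=O(d\log^2d)$. Given $n$, we can therefore achieve $|H_M|<n-1$ with $d=\Theta(\log n/(\log\log n)^2)$.
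\end{proof}

Proposition~\ref{pro:witness} gives the lower bound in Theorem~\ref{thm:group}, and completes the proof of that theorem.

\section{Equational complexity of semilattice ordered Clifford semigroups}
A \emph{Clifford semigroup} is an inverse semigroup in which every idempotent is central. It is \emph{naturally semilattice-ordered} if it carries an operation $\wedge$ giving greatest lower bounds in its natural partial order, with multiplication distributing over $\wedge$. The signature is $\{\cdot,{}^{-1},\wedge\}$. We can now state our main result.

\begin{thm}\label{thm:clifford}
Let ${\bf C}$ be a finite naturally semilattice-ordered Clifford semigroup. If every subgroup of ${\bf C}$ has only abelian Sylow subgroups, then $\beta_{\bf C}$ is bounded. Otherwise $\beta_{\bf C}$ satisfies~\eqref{eq:main}, and in particular $\beta_{\bf C}(n)=(\log n)^{2+o(1)}$.
\end{thm}

As in~\cite{jac:low}, the passage from groups uses the \emph{flat extension} $\flat({\bf G})$ of a group ${\bf G}$. This is obtained by adjoining an element $0$ that is absorbing for the group operations, and setting $x\wedge x=x$ and $x\wedge y=0$ for $x\neq y$. We allow either of the signatures $\{\cdot,\wedge\}$ and $\{\cdot,{}^{-1},\wedge\}$. We quote the following facts.

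\begin{lem}[Jackson \cite{jac:flat,jac:low}]\label{lem:facts}
Let ${\bf G}$ be a finite group.
\begin{enumerate}
\item For a finite group ${\bf H}$, we have $\flat({\bf H})\in\V(\flat({\bf G}))$ if and only if ${\bf H}\in\SP({\bf G})$.
\item There is a finite set $\Sigma$ of equations of $\flat({\bf G})$ whose nontrivial subdirectly irreducible models are, up to isomorphism, the algebras $\flat({\bf H})$ with ${\bf H}\in\V({\bf G})$.
\item Every nontrivial finite naturally semilattice-ordered Clifford semigroup ${\bf C}$ generates the same variety as the flat extension of some finite group. This group has a nonabelian Sylow subgroup if and only if some subgroup of ${\bf C}$ has one.
\end{enumerate}
\end{lem}

Items (1) and (2) come from \cite[Theorems~5.3 and~5.12]{jac:flat}, with the Oates--Powell theorem~\cite{oatpow} used in (2); see Lemma~11 and the proof of Theorem~14 in~\cite{jac:low}. Item~(3) is Lemma~10 of~\cite{jac:low}, together with the proof of Theorem~8 there.

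We need translations of linear size in both directions between quasi-equations of groups and equations of their flat extensions. The first is \cite[Lemma~12]{jac:low}.

\begin{lem}\label{lem:toeq}
Let $\phi$ be a quasi-equation $(\bigand_{1\leq i\leq N}{\bf u}_i\approx{\bf v}_i)\rightarrow{\bf u}_0\approx{\bf v}_0$ in the signature $\{\cdot\}$, with all of its variables in its premise, and let ${\bf t}=\prod_{i=1}^N({\bf u}_i\wedge{\bf v}_i)$. A group ${\bf H}$ of exponent dividing $e$ satisfies $\phi$ if and only if $\flat({\bf H})$ satisfies ${\bf t}^e({\bf u}_0\wedge{\bf v}_0)^e\approx{\bf t}^e$.
\end{lem}
\begin{proof}
The term ${\bf t}$ is nonzero exactly under the assignments into $H$ that satisfy the premise. Under these, the right side is $1$, and the left side is $1$ or $0$ according as the conclusion holds or fails. Under all other assignments both sides are $0$.
\end{proof}

\begin{lem}\label{lem:toqe}
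Let ${\bf G}$ and ${\bf H}$ be groups. If an equation of $\flat({\bf G})$ of length $\ell$ fails on $\flat({\bf H})$, then a quasi-equation of ${\bf G}$ of length at most $5\ell$ fails on ${\bf H}$.
\end{lem}
\begin{proof}
Let ${\bf u}\approx{\bf v}$ be the equation and $\theta$ a failing assignment. The two sides contain the same variables, as one sees in $\flat({\bf G})$ by sending one variable to $0$ and the rest to $1$. By symmetry we may assume that $\theta({\bf u})\neq0$, so that $\theta$ sends all these variables into $H$.

Take a variable $x_{\bf t}$ for each subterm ${\bf t}$ of ${\bf u}$ or ${\bf v}$, using ${\bf t}$ itself if it is a variable. To a product ${\bf t}={\bf s}{\bf s}'$ attach the equation $x_{\bf t}\approx x_{\bf s}x_{{\bf s}'}$. To an inverse ${\bf t}={\bf s}^{-1}$ attach $x_{\bf t}\approx x_{\bf s}^{-1}$. To a meet ${\bf t}={\bf s}\wedge{\bf s}'$ attach both $x_{\bf t}\approx x_{\bf s}$ and $x_{\bf t}\approx x_{{\bf s}'}$. Let $\Delta({\bf t})$ be the set of equations attached to the subterms of ${\bf t}$. An assignment of the original variables into a group extends to a solution of $\Delta({\bf t})$ exactly when ${\bf t}$ is nonzero in the flat extension. The new variables then take the values of the corresponding subterms.

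If $\theta({\bf v})\neq0$, take the quasi-equation with premise $\Delta({\bf u})\cup\Delta({\bf v})$ and conclusion $x_{\bf u}\approx x_{\bf v}$. It holds in ${\bf G}$ and fails in ${\bf H}$.

If $\theta({\bf v})=0$, a minimal subterm of ${\bf v}$ with value $0$ has the form ${\bf s}\wedge{\bf s}'$, where $\theta({\bf s})$ and $\theta({\bf s}')$ are distinct and nonzero. Take the premise $\Delta({\bf u})\cup\Delta({\bf s})\cup\Delta({\bf s}')$ and the conclusion $x_{\bf s}\approx x_{{\bf s}'}$. This fails in ${\bf H}$. Under a solution of the premise in ${\bf G}$, the term ${\bf u}$ is nonzero, hence so is ${\bf v}$, and hence so is its subterm ${\bf s}\wedge{\bf s}'$. So the conclusion holds.

In either case each subterm contributes at most four symbols to the premise, and the length is at most $4\ell+2\leq5\ell$.
\end{proof}

\begin{thm}\label{thm:flat}
If the finite group ${\bf G}$ has a nonabelian Sylow subgroup, then $\beta_{\flat({\bf G})}$ satisfies~\eqref{eq:main}, in either signature.
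\end{thm}
\begin{proof}
Let ${\bf B}\notin\V(\flat({\bf G}))$ have fewer than $n$ elements. If ${\bf B}$ fails the set $\Sigma$ of Lemma~\ref{lem:facts}(2), then it fails an equation of $\flat({\bf G})$ of bounded length. Otherwise, some subdirectly irreducible quotient of ${\bf B}$ lies outside $\V(\flat({\bf G}))$, and this quotient has the form $\flat({\bf H})$ with ${\bf H}\in\V({\bf G})$. By Lemma~\ref{lem:facts}(1) we have ${\bf H}\notin\SP({\bf G})$. Apply Lemma~\ref{lem:shortqe}, and then Lemma~\ref{lem:toeq} with $e$ the exponent of ${\bf G}$. We obtain an equation of $\flat({\bf G})$ of length $O(\log^2n/\log\log n)$ that fails on $\flat({\bf H})$, and hence on ${\bf B}$.

For the lower bound, take ${\bf H}$ and $c$ from Proposition~\ref{pro:witness}. Then $\flat({\bf H})$ has fewer than $n$ elements, and it lies outside $\V(\flat({\bf G}))$ by Lemma~\ref{lem:facts}(1). By Lemma~\ref{lem:toqe}, it satisfies every equation of $\flat({\bf G})$ of length at most $(c/5)\log^2n/(\log\log n)^4$.
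\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clifford}]
The bounded case is part of \cite[Theorem~8]{jac:low}. In the other case, Lemma~\ref{lem:facts}(3) gives $\beta_{\bf C}=\beta_{\flat({\bf G})}$ for a finite group ${\bf G}$ with a nonabelian Sylow subgroup, and Theorem~\ref{thm:flat} applies.
\end{proof}

\begin{remark}
In the signature $\{\cdot,\wedge\}$, flat extensions of groups are additive idempotent semirings. So Theorem~\ref{thm:flat}, applied to the dihedral and quaternion groups of order $8$, gives $9$-element semirings of equational complexity $(\log n)^{2+o(1)}$.
\end{remark}

\begin{remark}
The exponent $2$ does not depend on counting a variable as a single symbol. If variables are indexed in binary, the lower bounds are unaffected and the upper bounds become $O(\log^2n)$.
\end{remark}

The two sides of~\eqref{eq:main} differ by a factor of order $(\log\log n)^3$. We do not know the exact order of growth, nor whether it is the same for all finite groups with a nonabelian Sylow subgroup.

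\end{document}
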